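\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbb{E}^{\circ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of Gaussian overlap fluctuations\\on the Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
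We give a short, self-contained proof of the central limit theorem of Camilli, Contucci and Mingione for the overlap array of the spiked Wigner model. A single approximate Stein identity yields both the scale of the fluctuations and their law, for any number of replicas. We also show by an example that the critical point has to be excluded from the statement.
\end{abstract}

\section{Introduction}

When the order parameter of a mean-field model concentrates, one expects Gaussian fluctuations of size $N^{-1/2}$ away from criticality. For the Curie--Weiss magnetization this is classical \cite{EN}. For the overlaps of the Sherrington--Kirkpatrick (SK) model it was proved at high temperature by Talagrand \cite{Tal} and by Guerra and Toninelli \cite{GT}. Kusuoka and Nakajima \cite{KN} recently reached the whole strict de Almeida--Thouless region for a single overlap.

On the Nishimori line \cite{Nis} the Gibbs measure is the posterior of an inference problem, the spiked Wigner model, and the pressure is replica symmetric at every signal strength \cite{LM}. El Alaoui, Krzakala and Jordan \cite{EKJ} adapted Talagrand's cavity method to this model. They computed the asymptotic variance of the overlap and bounded its fourth central moment at the optimal rate. Camilli, Contucci and Mingione \cite{CCM} then proved the joint central limit theorem. Their proof takes the fourth moment bound and a stability estimate from \cite{EKJ}, treats two replicas first, and derives for $n$ replicas a linear system of size $\binom n2+n+1$. The matrix of that system is not known to be invertible, so they approach its possible singular points through models with an external field.

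The proof given here needs none of these steps, for two reasons. First, the derivative of a quenched average on the Nishimori line is a single sum over pairs of \emph{centered} replicas. In centered variables the cavity equations reduce to three scalar equations in triangular form, whatever $n$ is. Their solution is an approximate Stein identity. Second, this identity bounds its own error term, once we know that deviations of order one have probability $O(1/N)$. That estimate follows from Guerra's bound and Chebyshev's inequality. No result on spin glasses or inference is used without proof.

The tools themselves are known. The cavity path is that of \cite{Tal,EKJ}, and the differential equation for the characteristic function is as in \cite{CCM}. The splitting of an overlap into centered parts comes from Talagrand's moment computations \cite[Chapter 1]{Tal}. Stochastic calculus and Stein's method were brought to the SK model in \cite{CN} and \cite{Cha}. Our concentration lemma is a version of the Franz--Parisi bound of El Alaoui and Krzakala \cite{EK}, with a Gaussian weight in place of a constraint. Absorbing a cavity remainder by means of a tail bound goes back to Talagrand, and is done for the second moment in \cite{KN}. Our contribution is to combine these ideas so that one identity for bounded test functions suffices.

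Section \ref{sec:def} states the theorem, Section \ref{sec:tools} contains four short lemmas, and Section \ref{sec:proof} gives the proof. The Appendix, which the proof does not use, deals with the critical point.

\section{Definitions and main result}\label{sec:def}

Let $P_X$ be a probability measure on $\R$ with bounded support, and let $\lambda>0$. The disorder consists of independent variables $x_i^*\sim P_X$ and $z_{ij}\sim\mathcal N(0,1)$. The Hamiltonian and the partition function are
\begin{equation}\label{eq:H}
-H_N(\bx)=\sum_{1\le i<j\le N}\Big[\sqrt{\frac\lambda N}\,z_{ij}x_ix_j+\frac\lambda N x_ix_jx_i^*x_j^*-\frac{\lambda}{2N}x_i^2x_j^2\Big],
\qquad \mathcal Z=\int e^{-H_N}dP_X^{\otimes N}.
\end{equation}
Brackets $\langle\cdot\rangle$ denote the average over independent replicas $\bx^1,\bx^2,\dots$ from the Gibbs measure, and $\nu=\E\langle\cdot\rangle$ is the quenched measure. The overlaps are $q_{ab}=\bx^a\cdot\bx^b/N$ and $q_{1*}=\bx^1\cdot\bx^*/N$.

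The limit is described by the scalar observation $y=\sqrt r\,x^*+z$, where $x^*\sim P_X$ and $z\sim\mathcal N(0,1)$ are independent. Write $\langle\cdot\rangle_r$ for the posterior average given $y$, and set
\[
\ell_r(y)=\int e^{\sqrt r\,yx-rx^2/2}\,dP_X(x),\qquad \psi(r)=\E\log\ell_r(y),\qquad F(r)=\E\langle x\rangle_r^2 .
\]
The replica symmetric potential, its maximum and the threshold are
\[
\Phi(q)=\psi(\lambda q)-\frac{\lambda q^2}{4},\qquad p(\lambda)=\max_{q\ge0}\Phi(q),\qquad \lambda_c=\sup\{\lambda\ge0:p(\lambda)=0\}.
\]
The function $p$ is the limit of $N^{-1}\E\log\mathcal Z$ \cite{LM}, but we shall not need this. Since $\Phi(0)=0$, the number $\lambda_c$ is the threshold up to which $q=0$ is a maximizer, as in \cite{EKJ}.\footnote{The defining formula in \cite{CCM} has the misprint $\bar q(\lambda)>0$ for $\bar q(\lambda)=0$.}

When the maximizer is unique we call it $\bar q$. Let $m$ and $\chi$ be the mean and the variance of the scalar posterior at $r=\lambda\bar q$, and define
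\begin{gather*}
\alpha=\E\chi^2,\qquad \beta=\E\, m^2\chi,\qquad \gamma=\operatorname{Var}(m^2),\qquad \Delta=1-\lambda\alpha,\\
\Sigma_2=\frac{\alpha}{\Delta},\qquad \Sigma_1=\frac{\beta}{\Delta(\Delta+\lambda\beta)},\qquad \Sigma_0=\frac{\gamma}{\Delta^2}+\frac{4\lambda\beta\,\Sigma_1}{\Delta}.
\end{gather*}

\begin{theorem}\label{th:main}
Let $p$ be twice differentiable at $\lambda$, and assume that $\lambda<\lambda_c$ or that $P_X$ is not symmetric about the origin. Exclude the critical case
\begin{equation}\label{eq:crit}
\lambda=\lambda_c=\Big(\int x^2\,dP_X\Big)^{-2}.
\end{equation}
Then $\bar q$ is unique and $\Delta>0$. For every $n\ge2$, the array $\bxi=(\xi_{ab})_{1\le a<b\le n}$ with entries $\xi_{ab}=\sqrt N(q_{ab}-\bar q)$ converges in distribution under $\nu$ to $\mathcal N(0,\Sigma)$, where
\begin{equation}\label{eq:Sigma}
\Sigma_{ab,cd}=\Sigma_0+\Sigma_1\,\big|\{a,b\}\cap\{c,d\}\big|+\Sigma_2\,\one\{(a,b)=(c,d)\}.
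\end{equation}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{CCM} does not list the exclusion \eqref{eq:crit}, although the concluding section of that paper sets critical points aside. The exclusion cannot be dropped. Proposition \ref{prop:crit} gives priors for which all the other hypotheses hold at \eqref{eq:crit} and $\xi_{12}$ has no limit law. Apart from this one value of $\lambda$, the hypotheses are those of \cite{CCM}.
\end{remark}

\begin{remark}
The limit has the form $g_{ab}+g_a+g_b+g$, with independent centered Gaussians of variances $\Sigma_2,\Sigma_1,\Sigma_1,\Sigma_0$. The covariance agrees with that of \cite{CCM}, whose parameters are $a_1=\alpha+2\beta+\gamma$, $a_2=\beta+\gamma$ and $a_3=\gamma$.
\end{remark}

\section{Methods and preliminary results}\label{sec:tools}

Constants $C,c>0$ may change from line to line and never depend on $N$.

\subsection{Two derivative formulas}

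Let $\pi$ be a finite measure on configurations and $\bv$ a bounded map from configurations to some $\R^j$. An \emph{observation of $\bv$ at strength $s$} is $\by=\sqrt s\,\bv(\bx^*)+\bz$, with $\bz$ standard Gaussian. Put
\[
L(\bx)=\exp\Big(\sqrt s\,\by\cdot\bv(\bx)-\frac s2|\bv(\bx)|^2\Big),\qquad Z=\int L\,d\pi,
\]
and let $\langle\cdot\rangle$ be the Gibbs average for $L\,d\pi/Z$. We write $\Eo$ for the expectation when $\by$ is instead pure standard Gaussian noise. If $\pi$ is the law of $\bx^*$, Bayes' rule says that
\begin{equation}\label{eq:bayes}
\E\, g(\by)=\Eo[Z\,g(\by)]
\end{equation}
and that the Gibbs measure is the posterior. In particular $\bx^*$ is distributed as one more replica, which is the Nishimori identity. The model \eqref{eq:H} is the case $\pi=P_X^{\otimes N}$, $s=1$ and
\begin{equation}\label{eq:v}
\bv(\bx)=\sqrt{\lambda/N}\,(x_ix_j)_{i<j}.
\end{equation}

\begin{lemma}\label{lem:ito}
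Write $\bv^a=\bv(\bx^a)$. Let $\Psi(Z)$ be one of $\log Z$, $Z\log Z$, $\sqrt Z$, and let $g$ be a bounded function of $k$ replicas. Then
\begin{align}
\partial_s\,\Eo\Psi(Z)&=\tfrac12\,\Eo\big[Z^2\Psi''(Z)\,\langle\bv^1\cdot\bv^2\rangle\big],\label{eq:d1}\\
\partial_s\,\Eo[Z\langle g\rangle]&=\sum_{c<d\le k}\Eo\Big[Z\,\big\langle g\;(\bv^c-\langle\bv\rangle)\cdot(\bv^d-\langle\bv\rangle)\big\rangle\Big].\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Replace $\sqrt s\,\by$ by a Brownian motion $B_s$. Then $dL=L\,\bv\cdot dB$ and $dZ=Z\langle\bv\rangle\cdot dB$, so \eqref{eq:d1} is It\^o's formula. Next, $Z\langle g\rangle=\int gJ\,d\pi^{\otimes k}$ with $J=Z^{1-k}\prod_{c\le k}L(\bx^c)$. The drift of $J$ is $J$ times
\[
\sum_{c<d}\bv^c\cdot\bv^d-(k-1)\sum_c\bv^c\cdot\langle\bv\rangle+\binom k2|\langle\bv\rangle|^2=\sum_{c<d}(\bv^c-\langle\bv\rangle)\cdot(\bv^d-\langle\bv\rangle).
\]
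The stochastic integrals have mean zero, because $\bv$ is bounded and so $L$, $Z$ and $1/Z$ have all moments.
\end{proof}

With several independent observations, the lemma gives the partial derivative in each strength: condition on the other observations and absorb their weights into $\pi$. Hence, if two maps are observed at strengths $t$ and $1-t$, the $t$-derivative is the difference of the two corresponding expressions.

\subsection{Stability of the maximizer}

For the scalar observation, Lemma \ref{lem:ito} and \eqref{eq:bayes} give
\[
\psi'(r)=\tfrac12F(r),\qquad F'(r)=\E\big(\langle x^2\rangle_r-\langle x\rangle_r^2\big)^2 .
\]
Thus $\Phi'(q)=\frac\lambda2(F(\lambda q)-q)$. Since $F$ is bounded and nonnegative, maximizers exist, and each of them (including $q=0$, if it is one) satisfies
\begin{equation}\label{eq:fp}
q=F(\lambda q),\qquad \lambda F'(\lambda q)\le1 .
\end{equation}
In particular $\E m^2=\bar q$ and $\alpha=F'(\lambda\bar q)$.

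\begin{lemma}\label{lem:stab}
Under the hypotheses of Theorem \ref{th:main}, the maximizer $\bar q$ is unique and $\Delta>0$. Moreover $\bar q=0$ if $\lambda<\lambda_c$.
\end{lemma}

\begin{proof}
We have $p(\lambda)=\max_{r\ge0} G(\lambda,r)$ with $G(\lambda,r)=\psi(r)-r^2/(4\lambda)$. So $p$ is nondecreasing, and it vanishes below $\lambda_c$. Let $r=\lambda q$ be a maximizer, and take any $K\in\R$, with $K=0$ if $r=0$. For small $|s|$,
\[
p(\lambda+s)\ge G(\lambda+s,r+Ks),\qquad\text{with equality at }s=0 .
\]
Comparing first-order terms gives $p'(\lambda)=q^2/4$. Hence $\bar q$ is unique, and it is zero when $\lambda<\lambda_c$.

If $\bar q>0$, the second-order terms give $p''(\lambda)\ge G_{\lambda\lambda}+2KG_{\lambda r}+K^2G_{rr}$ for all $K$. Here $G_{\lambda r}=r/(2\lambda^2)>0$, so letting $K\to\infty$ forces $G_{rr}=-\Delta/(2\lambda)$ to be negative.

If $\bar q=0$, then $\lambda\le\lambda_c$. By \eqref{eq:fp} the prior is centered, so $\alpha=(\int x^2dP_X)^2$. Applying \eqref{eq:fp} at each $\lambda'<\lambda_c$ gives $\lambda'\alpha\le1$. Therefore $\lambda\alpha<1$ except in the case \eqref{eq:crit}.
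\end{proof}

\subsection{The cavity measure}

Split a configuration as $\bx=(\bs,\epsilon)$, where $\epsilon=x_N$, and put
\[
\eta_{ab}=\frac{\bs^a\cdot\bs^b-N\bar q}{\sqrt N}=\xi_{ab}-\frac{\epsilon^a\epsilon^b}{\sqrt N}.
\]
For $t\in[0,1]$, observe the coordinates $i<j<N$ of \eqref{eq:v} at strength $1$, the map $\sqrt{\lambda/N}\,\epsilon\bs$ at strength $t$, and the map $\sqrt{\lambda\bar q}\,\epsilon$ at strength $1-t$. Let $\nu_t$ be the quenched measure of the resulting posterior. Then $\nu_1=\nu$. At $t=0$ the last spin and its disorder are independent of everything else, and they form the scalar problem with $r=\lambda\bar q$.

By \eqref{eq:bayes} and \eqref{eq:d2}, for a bounded function $g$ of $k$ replicas,
\begin{equation}\label{eq:dnu}
\frac{d}{dt}\nu_t(g)=\frac{\lambda}{\sqrt N}\sum_{c<d\le k}\nu_t(g\,T_{cd}),
\end{equation}
where, with brackets taken at time $t$,
\[
T_{cd}=\frac{(\epsilon^c\bs^c-\langle\epsilon\bs\rangle)\cdot(\epsilon^d\bs^d-\langle\epsilon\bs\rangle)}{\sqrt N}-\sqrt N\,\bar q\,(\epsilon^c-\langle\epsilon\rangle)(\epsilon^d-\langle\epsilon\rangle).
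\]
All errors will be measured by one quantity,
\[
\kappa_N=\frac{1+\nu(\xi_{12}^2)}{\sqrt N},
\]
which is not yet known to be small. We write $A\approx B$ for $|A-B|\le C\kappa_N$.

\begin{lemma}\label{lem:cav}
Let $g$ be a function of $k$ replicas.
\begin{enumerate}
\item[(a)] If $|g|\le C(1+\sum_{c<d\le k}|\eta_{cd}|)$, then $\nu(g)\approx\nu_0(g)$.
\item[(b)] If $|g|\le C$, then $\sqrt N\,\big(\nu(g)-\nu_0(g)\big)\approx\lambda\sum_{c<d\le k}\nu_0(g\,T_{cd})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Express the brackets in $T_{cd}$ through two new replicas. Then \eqref{eq:dnu} reads $\nu_t'(g)=N^{-1/2}\nu_t(gS_k)$, where $S_k$ is a fixed linear combination of the $\epsilon^c\epsilon^d\eta_{cd}$ with $c<d\le k+2$. Applying this twice gives $\nu_t''(g)=N^{-1}\nu_t(gS_kS_{k+2})$.

Since $|S_k|\le C\sqrt N$, we have $|\nu_t'(h)|\le C\nu_t(h)$ for $h\ge0$, and hence $\nu_t(h)\le C\nu(h)$. In particular $1+\nu_t(\eta_{cd}^2)\le C\sqrt N\kappa_N$. By Cauchy--Schwarz, $|\nu_t'(g)|\le C\kappa_N$ in case (a), and $|\nu_t''(g)|\le C\kappa_N/\sqrt N$ in case (b). Taylor's formula concludes the proof.
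\end{proof}

\subsection{Overlap concentration}

\begin{lemma}\label{lem:tail}
Under the hypotheses of Theorem \ref{th:main}, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\nu(|q_{12}-\bar q|\ge\varepsilon)\le C_\varepsilon/N$.
\end{lemma}

\begin{proof}
By the Nishimori identity and compactness, it suffices to show that each real $\rho\ne\bar q$ has a neighborhood which $q_{1*}$ visits with probability $O(1/N)$. Define
\[
\mathcal Z_\rho=\mathcal Z\,\big\langle e^{-\lambda N(q_{1*}-\rho)^2/2}\big\rangle .
\]
We compare $\mathcal Z_\rho$ with $\mathcal Z$ through Guerra's interpolation \cite{Gue}, as in \cite{KXZ,EK}. For $q\ge0$, observe the map $\bv$ of \eqref{eq:v} at strength $t$, and $\tilde\bv(\bx)=\sqrt{\lambda q}\,\bx$ at strength $1-t$. Completing the square,
\begin{equation}\label{eq:square}
\bv^1\cdot\bv^2-\tilde\bv^1\cdot\tilde\bv^2=\frac{\lambda N}{2}(q_{12}^2-2qq_{12})+O(1)\ge-\frac{\lambda Nq^2}{2}-C .
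\end{equation}
Take first $\pi=P_X^{\otimes N}$, $q=\bar q$ and $\Psi=Z\log Z$. Integrating \eqref{eq:d1} over $t$, and using \eqref{eq:bayes}, we get
\begin{equation}\label{eq:lower}
\E\log\mathcal Z\ge N\Phi(\bar q)-C .
\end{equation}

In $\mathcal Z_\rho$ the weight cancels the term $\lambda Nq_{1*}^2/2$ of $-H_N$, so that
\[
\log\mathcal Z_\rho=-\frac{\lambda N\rho^2}{2}+\log\int e^{\bz\cdot\bv-|\bv|^2/2}\,d\pi+O(1),\qquad d\pi=e^{\lambda\rho\,\bx\cdot\bx^*}dP_X^{\otimes N}.
\]
Condition on $\bx^*$ and integrate \eqref{eq:d1} with this $\pi$, with $q=|\rho|$ and with $\Psi=\log Z$. Now $\Psi''<0$, so \eqref{eq:square} gives an upper bound:
\begin{equation}\label{eq:upper}
\E\log\mathcal Z_\rho\le N\Big(\E\log\ell_r(\pm y)-\frac{\lambda\rho^2}{4}\Big)+C .
\end{equation}
Here $r=\lambda|\rho|$, $y=\sqrt r\,x^*+z$, and $\pm$ is the sign of $\rho$. For $\rho\ge0$ the expression in parentheses is $\Phi(\rho)$. For $\rho<0$ it is $\Phi(|\rho|)$ minus the relative entropy of the law of $y$ with respect to that of $-y$. It is therefore strictly below $\Phi(\bar q)$ when $|\rho|\neq\bar q$. The same holds when $\rho=-\bar q<0$: in that case $P_X$ is not symmetric by Lemma \ref{lem:stab}, so $y$ and $-y$ have different laws. Hence there is $c>0$ such that $\E\log(\mathcal Z_\rho/\mathcal Z)\le-3cN$ for large $N$.

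The gradient of $\log(\mathcal Z_\rho/\mathcal Z)$ in $\bz$ has norm at most $C\sqrt N$, and changing one $x_i^*$ changes this function by at most $C$. By the Gaussian Poincar\'e and Efron--Stein inequalities \cite[Chapter 3]{BLM}, its variance is at most $CN$. By Chebyshev's inequality, $\mathcal Z_\rho/\mathcal Z\le e^{-2cN}$ outside an event of probability $O(1/N)$. Outside that event,
\[
\big\langle\one\{\lambda(q_{1*}-\rho)^2<2c\}\big\rangle\le e^{cN}\mathcal Z_\rho/\mathcal Z\le e^{-cN}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{lemma}[Stein identity]\label{lem:stein}
Assume $\Delta>0$. Let $f:\R^{\binom n2}\to\mathbb C$ be a $C^2$ function, bounded together with its first and second derivatives. Then for $a<b\le n$,
\[
\nu\big(\xi_{ab}f(\bxi)\big)\approx\sum_{c<d\le n}\Sigma_{ab,cd}\;\nu\big(\partial_{cd}f(\bxi)\big),
\]
with a constant that depends on $f$ only through these bounds.
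\end{lemma}

\begin{proof}
Let all replica indices run up to $n+2$, while $f$ depends only on the first $n$ replicas. Arrays are symmetric in their two indices. Put $\bet=(\eta_{cd})_{c<d\le n}$ and
\[
\widehat X=\nu_0\big(Xf(\bet)\big),\qquad D_{cd}=\nu_0\big(\partial_{cd}f(\bet)\big),
\]
for any variable $X$, with $D_{cd}=0$ if an index exceeds $n$. Since $\xi_{cd}-\eta_{cd}=O(N^{-1/2})$, Lemma \ref{lem:cav}(a) gives
\begin{equation}\label{eq:replace}
\nu\big(\xi_{ab}f(\bxi)\big)\approx\widehat\eta_{ab},\qquad \nu\big(\partial_{cd}f(\bxi)\big)\approx D_{cd}.
\end{equation}

\emph{Step 1: removing a spin.} Let $\theta_{ab}=\epsilon^a\epsilon^b-\bar q$. By symmetry between sites and Taylor's formula,
\[
\nu\big(\xi_{ab}f(\bxi)\big)=\sqrt N\,\nu\big(\theta_{ab}f(\bxi)\big)\approx\sqrt N\,\nu\big(\theta_{ab}f(\bet)\big)+\sum_{c<d}\nu\big(\theta_{ab}\,\epsilon^c\epsilon^d\,\partial_{cd}f(\bet)\big).
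\]
We have $\nu_0(\theta_{ab}f(\bet))=0$, by independence and because $\E m^2=\bar q$. Apply Lemma \ref{lem:cav}(b) to the first term and Lemma \ref{lem:cav}(a) to the others:
\begin{equation}\label{eq:step1}
\widehat\eta_{ab}\approx\sum_{c<d}\Big[\lambda\,\nu_0\big(\theta_{ab}T_{cd}f(\bet)\big)+\nu_0(\theta_{ab}\,\epsilon^c\epsilon^d)\,D_{cd}\Big].
\end{equation}

\emph{Step 2: centering.} At $t=0$ write $\epsilon=m+\dot\epsilon$ and $\bs=\bmu+\dot\bs$, where $m=\langle\epsilon\rangle$ and $\bmu=\langle\bs\rangle$. Then $\eta_{cd}=U_{cd}+V_c+V_d+W$, with
\[
U_{cd}=\frac{\dot\bs^c\cdot\dot\bs^d}{\sqrt N},\qquad V_c=\frac{\dot\bs^c\cdot\bmu}{\sqrt N},\qquad W=\frac{|\bmu|^2-N\bar q}{\sqrt N}.
\]
A centered replica on which $f$ does not depend averages to zero. So $\widehat U_{cd}$ and $\widehat V_c$ vanish when an index exceeds $n$. From $\epsilon\bs-m\bmu=\dot\epsilon\,\bs+m\dot\bs$ we get the first of the two expansions
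\begin{align*}
T_{cd}&=\dot\epsilon^c\dot\epsilon^d\,\eta_{cd}+m\dot\epsilon^c\,(U_{cd}+V_d)+m\dot\epsilon^d\,(U_{cd}+V_c)+m^2\,U_{cd},\\
\epsilon^c\epsilon^d&=\dot\epsilon^c\dot\epsilon^d+m\dot\epsilon^c+m\dot\epsilon^d+m^2 .
\end{align*}
The last spin is independent of the others, and its averages are
\[
\nu_0(\theta_{ab}\,\dot\epsilon^c\dot\epsilon^d)=\alpha\,\one\{\{c,d\}=\{a,b\}\},\qquad
\nu_0(\theta_{ab}\,m\dot\epsilon^c)=\beta\,\one\{c\in\{a,b\}\},\qquad
\nu_0(\theta_{ab}\,m^2)=\gamma .
\]
With $K_{cd}=D_{cd}+\lambda\widehat U_{cd}$, equation \eqref{eq:step1} therefore becomes
\[
\widehat\eta_{ab}\approx\alpha\big(D_{ab}+\lambda\widehat\eta_{ab}\big)+\beta\sum_{c\in\{a,b\}}\sum_{d\ne c}\big(K_{cd}+\lambda\widehat V_d\big)+\gamma\sum_{c<d}K_{cd}.
\]

\emph{Step 3: solving.} Insert $\widehat\eta_{ab}=\widehat U_{ab}+\widehat V_a+\widehat V_b+\widehat W$ and regroup:
\begin{multline}\label{eq:three}
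\Big[\Delta\widehat U_{ab}-\alpha D_{ab}\Big]+\sum_{c\in\{a,b\}}\Big[(\Delta+\lambda\beta)\widehat V_c-\beta\sum_{d\neq c}K_{cd}\Big]\\
+\Big[\Delta\widehat W-2\lambda\beta\sum_d\widehat V_d-\gamma\sum_{c<d}K_{cd}\Big]\approx0 .
\end{multline}
The first bracket is zero if $b>n$, the second is zero if $c>n$, and the third does not depend on $a,b$. Choose in turn the pairs $(n+1,n+2)$, $(a,n+1)$ and $(a,b)$ with $a<b\le n$. This shows that each bracket is separately $\approx0$.

Only now do we use $\Delta>0$. The first bracket gives $\widehat U_{ab}\approx\Sigma_2D_{ab}$, and so $K_{ab}\approx D_{ab}/\Delta$. Since $\beta\ge0$, the second gives $\widehat V_c\approx\Sigma_1\sum_{d\ne c}D_{cd}$. The third gives $\widehat W\approx\Sigma_0\sum_{c<d}D_{cd}$. Adding these, $\widehat\eta_{ab}\approx\sum_{c<d}\Sigma_{ab,cd}D_{cd}$, and \eqref{eq:replace} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
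By Lemma \ref{lem:stab}, $\bar q$ is unique and $\Delta>0$. We use the Stein identity twice.

First take $n=2$ and $f(\xi)=\xi/\sqrt{1+\xi^2}$. Since $\xi f(\xi)\ge|\xi|-1$, we obtain $\nu(|\xi_{12}|)\le C(1+\kappa_N)$. Splitting according to whether $|q_{12}-\bar q|<\varepsilon$, and using Lemma \ref{lem:tail},
\[
\kappa_N\le\frac1{\sqrt N}+\varepsilon\,\nu(|\xi_{12}|)+C\sqrt N\,\nu(|q_{12}-\bar q|\ge\varepsilon)\le C\varepsilon(1+\kappa_N)+\frac{C_\varepsilon}{\sqrt N}.
\]
Here $C$ does not depend on $\varepsilon$. Taking $\varepsilon$ arbitrarily small shows that $\kappa_N\to0$.

Now fix $n$ and $\bu\in\R^{\binom n2}$, and let $\phi_N(s)=\nu(e^{is\,\bu\cdot\bxi})$. The identity for $f(\bxi)=e^{is\,\bu\cdot\bxi}$ gives, uniformly in $s\in[0,1]$,
\[
\phi_N'(s)=-s\,(\bu^\intercal\Sigma\bu)\,\phi_N(s)+O(\kappa_N).
\]
So $e^{s^2\bu^\intercal\Sigma\bu/2}\phi_N(s)$ has derivative $O(\kappa_N)$, and it equals $1$ at $s=0$. Hence $\phi_N(1)\to e^{-\bu^\intercal\Sigma\bu/2}$, and L\'evy's continuity theorem applies.
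\end{proof}

\section{Conclusions and perspectives}

The hypotheses of the theorem enter in two places. Uniqueness of the maximizer, together with the asymmetry of the prior when $\bar q>0$, excludes macroscopic deviations. The inequality $\Delta>0$ makes the triangular system solvable, and no further condition arises as the number of replicas grows. For a symmetric prior above $\lambda_c$, the first of these steps fails at $\rho=-\bar q$, and we have not treated the fluctuations around the two values $\pm\bar q$. It would also be interesting to find the limit law at the critical point for a general prior, as Du and Huang \cite{DH} have done for the SK model.

\appendix
\section{The critical point}

\begin{proposition}\label{prop:crit}
Let $P_X$ be a two-point law with mean $0$, variance $1$ and weights $(1\pm\delta)/2$. If $\delta>0$ is small enough, then $\lambda_c=1$, the function $p$ is twice differentiable at $1$, and at $\lambda=1$ we have $\nu(e^{iu\xi_{12}})\to0$ for every $u\ne0$. Thus $P_X$ is not symmetric, yet $\xi_{12}$ does not converge in distribution.
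\end{proposition}

\begin{proof}
\emph{The scalar problem.} For every $\delta$ we have $F(0)=0$, $F'(0)=1$ and $F\le1$. By repeated use of \eqref{eq:d2}, $F'$ and $F''$ are jointly continuous in $(r,\delta)$. At $\delta=0$ we have $F'(r)=\E\cosh^{-4}(r+\sqrt r\,z)$, so $F''(0)=-2$ and $F'(r)<1$ for $r>0$. Hence, for small $\delta$, there is $r_0>0$ such that $F''\le-1$ on $[0,r_0]$ and $F'<1$ on $[r_0,2]$. It follows that
\begin{equation}\label{eq:Fquad}
F(r)\le r-cr^2\qquad(0\le r\le2).
\end{equation}
For $\lambda\le2$, a positive maximizer $r=\lambda q$ therefore satisfies $cr\le1-1/\lambda$ by \eqref{eq:fp}. So $\bar q=0$ for $\lambda\le1$. For $\lambda>1$, zero is not a maximizer, again by \eqref{eq:fp}. Thus $\lambda_c=1$. For $\lambda$ slightly above $1$, the maximizer is $O(\lambda-1)$, and it is unique because $F$ is strictly concave on $[0,r_0]$. By the envelope theorem $p'(\lambda)=\bar q^2/4=O((\lambda-1)^2)$, so $p''(1)=0$.

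From now on $\lambda=1$, so that $\bar q=0$, $\alpha=1$ and $\Delta=0$. For small $\delta$ we also have $|q_{12}|\le2$.

\emph{An upper tail bound.} We use a fractional-moment form of Guerra's bound, in the spirit of \cite{Tal07}, for two coupled replicas. Let $\rho=q+s\le2$ with $q,s\ge0$, and put $g_\rho=e^{-N(q_{12}-\rho)^2/2}$. On pairs $(\bx^1,\bx^2)$, take
\[
d\pi=e^{\rho\,\bx^1\cdot\bx^2}\,dP_X^{\otimes N}(\bx^1)\,dP_X^{\otimes N}(\bx^2).
\]
With $\bv$ and $\tilde\bv$ as in \eqref{eq:square}, observe $\bv^1+\bv^2$ at strength $t$ and $\tilde\bv^1+\tilde\bv^2$ at strength $1-t$. Call the partition function $Y_t$. If $Z$ is the partition function of the original model, then
\[
Y_1=e^{N\rho^2/2+O(1)}\,Z^2\langle g_\rho\rangle,\qquad Y_0=\prod_{i\le N}\ell_q(y_i)^2\,\big\langle e^{sx^1x^2}\big\rangle_q ,
\]
where the $i$-th bracket is computed from $y_i$. Apply \eqref{eq:d1} with $\Psi=\sqrt Z$, and \eqref{eq:square} to each of the four cross terms. This gives
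\[
\frac{d}{dt}\Eo\sqrt{Y_t}\le\Big(\frac{Nq^2}{4}+C\Big)\Eo\sqrt{Y_t}.
\]
By \eqref{eq:bayes} and Jensen's inequality,
\[
\nu(g_\rho)\le\E\sqrt{\langle g_\rho\rangle}\le C\,e^{N(q^2-\rho^2)/4}\,\Big(\E\big\langle e^{sx^1x^2}\big\rangle_q\Big)^{N/2}.
\]
By \eqref{eq:d2} we have $\E\langle x^2\rangle_q^2\le1+Cq$, so the last expectation is at most $1+sF(q)+s^2/2+C(s^2q+s^3)$. Since $q^2-\rho^2=-2qs-s^2$, we obtain
\[
\nu(g_\rho)\le C\exp\Big\{\frac N2\Big[s\big(F(q)-q\big)+C(s^2q+s^3)\Big]\Big\}.
\]
Take $s=\tau q$ with $\tau>0$ small and fixed. By \eqref{eq:Fquad}, $\nu(g_\rho)\le Ce^{-cN\rho^3}$ uniformly in $\rho\in[0,2]$.

\emph{Conclusion.} Cover $[N^{-3/10},2]$ by $O(\sqrt N)$ intervals of length $N^{-1/2}$. The last bound gives $\nu(q_{12}\ge N^{-3/10})\le C\sqrt N e^{-cN^{1/10}}$. Moreover $\nu(q_{12}^3)=N^{-3}\,\E|\langle\bx^{\otimes3}\rangle|^2\ge0$, so
\[
\nu(|q_{12}|^3)\le2\,\nu\big((q_{12})_+^3\big)=O(N^{-9/10}).
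\]
Hence $\nu(q_{12}^2)=O(N^{-3/5})$ and $\kappa_N=O(N^{-1/10})$. The vanishing of the brackets in \eqref{eq:three} did not require $\Delta>0$. With $\Delta=0$ and $\alpha=1$, the first bracket reads $D_{12}\approx0$. For $f(\xi)=e^{iu\xi}$, this and \eqref{eq:replace} give $u\,\nu(e^{iu\xi_{12}})\to0$.
\end{proof}

\end{document}
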